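\documentclass[preprint,amsmath,amssymb,prb]{revtex4}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\tn}[1]{|||#1|||}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\noindent{\bf proof}\ \ }
\newcommand{\QED}{\hfill{\bf QED}\medskip}

\begin{document}

\title{On the quantum master equation for fermions with unbounded transition rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear quantum master equation for fermions is known to respect positivity and Pauli's exclusion principle if the transition rates are uniformly bounded. [Huang C F and Huang K N, quant-ph/0604054] This paper removes the bound. Global solutions with $0\le\rho\le I$ exist for rates of arbitrary growth. For finitely many particles, and for a class of perturbations that may be unbounded, finite truncations converge in trace norm to a minimal solution. This solution depends Lipschitz continuously on the initial state, and it is unique among solutions with no more particles. It conserves the particle number for all such perturbations exactly when the semiclassical equation does, and for nearest-neighbour transitions this is decided by an explicit series. For infinitely many particles uniqueness can fail, even with a bounded Hamiltonian.
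\end{abstract}

\maketitle

\section{Introduction}

A fermion cannot relax into an occupied orbital, so master equations for the one-particle density matrix are nonlinear. The equation of Refs.~\cite{Huang,Ralph} combines this blocking with coherent motion. Huang and Huang \cite{HH} proved that it has a unique solution with $0\le\rho\le I$ if the total rates into and out of an orbital are bounded uniformly over the orbitals. Related equations were later derived from many-body models. \cite{Rosati,Nguyen} Rosati {\it et al.} \cite{Rosati} allowed general scattering operators and argued for $0\le\rho\le I$ by differentiating the eigenvalues of a given solution, without addressing its existence or uniqueness in infinite dimension. Pauli factors in other finite-level master equations are studied in Ref.~\cite{Fahrenbruch}, and well-posedness of the semiclassical equation with a bounded kernel is discussed in Ref.~\cite{Pirner}.

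A uniform bound on the rates fails already for the damped harmonic oscillator. For linear equations it is removed by the minimal solution of Feller and Kato, \cite{Feller,Kato,Reuter} which Davies carried over to quantum dynamical semigroups. \cite{Davies,CF} Arnold and Sparber \cite{AS} added a Hartree term to the Hamiltonian, keeping the relaxation term linear. These constructions rest on an increasing sequence of positive linear maps. Such a sequence is not available here, because the coherences are damped at unbounded rates that depend on the unknown populations.

This paper constructs the minimal solution for the nonlinear equation. The main new step is lemma 3.5, which shows that the damping factors of the coherences are Lipschitz functions of the populations and their sources, with a constant that involves only finitely many orbitals. Section II fixes the equation and its truncations. Existence, the exclusion principle and uniqueness are proven in section III. Section IV treats the conservation of particles and shows that uniqueness can fail for infinitely many of them. Section V concludes, and the longer calculations are in the appendices.

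\section{The master equation and its truncations}

Let $\hbar=1$ and $H(t)=H_0+V(t)$, where $H_0e_n=E_ne_n$ for an orthonormal basis $e_n=|n\rangle$, $n\in\mathbb N$. We call a self-adjoint operator $\rho$ a {\it state} if $0\le\rho\le I$. Sequences are identified with diagonal matrices, $\ell^1$ is the space of real summable sequences, and $\|\cdot\|_1$ denotes both its norm and the trace norm. We write $x_+=\max(x,0)$.

Let $\omega_{mn}\ge0$ be the rate of the transition from $n$ to $m$, with $\omega_{nn}=0$. In terms of the populations $f_n=\rho_{nn}$, Eq.~(16) of Ref.~\cite{HH} reads
\begin{equation}\label{master}
\frac{\partial\rho}{\partial t}=i[\rho,H(t)]-\frac12\{\rho,L(f)\}+\frac12\{I-\rho,G(f)\},
\end{equation}
where the loss and gain coefficients are
\begin{equation}
L_n(f)=\sum_m\omega_{mn}(1-\hat f_m),\qquad G_n(f)=\sum_m\omega_{nm}\hat f_m .
\end{equation}
Here $\hat x=\min(1,x_+)$. The hat has no effect on states, and it allows us to use arbitrary real sequences in the proofs. Put $\Gamma=L+G$ and
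\begin{equation}
a_n=\sum_m\omega_{mn},\quad b_n=\sum_m\omega_{nm},\quad \beta_n=\sup_m\omega_{nm},\quad
\gamma_n=\sum_m\min(\omega_{mn},\omega_{nm}).
\end{equation}

Let $U(t)$ be the strongly continuous unitary family generated by $H(t)$, with $U(0)=I$. The theorem of Ref.~\cite{HH} assumes $\sup_n(a_n+b_n)<\infty$. It gives, for each initial state, a unique state-valued $\rho(t)$ such that $U^\dagger\rho U$ is norm continuous and satisfies Eq.~(\ref{master}) in the Heisenberg picture, in integrated form. Its time step depends only on the bound, so the solution is global.

The coefficients $L_n$ and $G_n$ are finite on all states of finite trace if and only if
\begin{equation}\label{R}
a_n<\infty\ \text{ and }\ \beta_n<\infty\quad\text{for each }n .
\end{equation}
This condition therefore only says that the equation is defined. It gives
\begin{equation}\label{Gam}
\Gamma_n(f)\ge\gamma_n,\qquad |\Gamma_n(f)-\Gamma_n(g)|\le(a_n+\beta_n)\|f-g\|_1\qquad(f,g\in\ell^1).
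\end{equation}

If each $e_n$ is in the domain of $V$, we set $[V,\rho]_{mn}=\langle Ve_m|\rho e_n\rangle-\langle\rho e_m|Ve_n\rangle$. The matrix elements of Eq.~(\ref{master}) are then
\begin{equation}\label{entries}
\dot\rho_{mn}=-i(E_m-E_n)\rho_{mn}-i[V,\rho]_{mn}-\tfrac12(\Gamma_m+\Gamma_n)\rho_{mn}+\delta_{mn}G_n .
\end{equation}
Write $\rho=f+C$, so that $C$ contains the coherences. The diagonal part of Eq.~(\ref{entries}) is
\begin{equation}\label{pop}
\dot f_n=Q_n(f)+s_n,\qquad Q_n(f)=G_n(f)(1-\hat f_n)-L_n(f)\hat f_n ,
\end{equation}
with the source $s_n=2\,\mathrm{Im}\langle Ve_n|Ce_n\rangle$. For $s=0$ this is the semiclassical master equation. The off-diagonal part is equivalent, element by element, to
\begin{equation}\label{coh}
C(t)=\Pi\Big(K(t,0)ZK^\dagger(t,0)-i\int_0^tK(t,\tau)[V(\tau),C(\tau)+f(\tau)]K^\dagger(t,\tau)\,d\tau\Big).
\end{equation}
Here $Z=\rho(0)$, the map $\Pi$ deletes the diagonal of a matrix, and $K=K^f$ is the diagonal kernel
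\begin{equation}
K^f_n(t,\tau)=\exp\Big(-iE_n(t-\tau)-\frac12\int_\tau^t\Gamma_n(f(u))\,du\Big).
\end{equation}

For a finite set $J\subset\mathbb N$, let $P_J$ project on the orbitals in $J$. The {\it truncated equation} is Eq.~(\ref{entries}) for $m,n\in J$ and a matrix $\rho^J=P_J\rho^JP_J$. The sum defining $L_n$ still runs over all $m$, so particles that jump out of $J$ are absorbed. This is a finite system with a locally Lipschitz right side. On the range of $P_J$, the matrices $X=\rho^J$ and $X=P_J-\rho^J$ satisfy
\[
\dot X=-i[P_JHP_J,X]-\tfrac12\{\Gamma,X\}+Y
\]
with $Y=G\ge0$ and $Y=L\ge0$, respectively. As in Ref.~\cite{HH}, Duhamel's formula shows that both remain positive. Thus a state evolves into states for all $t\ge0$, and
\begin{equation}\label{outflux}
\frac{d}{dt}\tr\rho^J=-\sum_{n\in J,\ m\notin J}\omega_{mn}f^J_n\le0 .
\end{equation}
Limits in $J$ are taken along an arbitrary increasing sequence of finite sets with union $\mathbb N$.

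\section{The exclusion principle without an upper bound}

We first prove existence for an arbitrary initial state, whose trace may be infinite. The following notion of solution covers unbounded Hamiltonians and unbounded rates together.

\stmt{Definition 3.1} {\it Assume $a_n+b_n<\infty$ for each $n$, and let $\Theta=\mathrm{diag}(a_n+b_n)$. A test curve is a function $\psi(t)=U(t)\xi(t)$ with $\xi$ locally absolutely continuous and $\|\Theta\psi(t)\|$ locally integrable. A weak solution is a weakly continuous family of states such that, for any two test curves, $\langle\psi_1|\rho\psi_2\rangle$ is locally absolutely continuous with derivative}
\begin{equation}\label{weak}
\langle U\dot\xi_1-\tfrac12\Gamma\psi_1|\rho\psi_2\rangle+\langle\rho\psi_1|U\dot\xi_2-\tfrac12\Gamma\psi_2\rangle+\langle\psi_1|G\psi_2\rangle .
\end{equation}

\stmt{Proposition 3.2} {\it Assume $a_n+b_n<\infty$ for each $n$. Assume also that the values of some countable family of test curves span a dense subspace at each time. Then every state is the initial value of a weak solution on $[0,\infty)$.}

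\pf Set $\omega_{mn}$ to zero unless $m,n\in J$, and let $\rho_J$ be the solution of Ref.~\cite{HH} for these bounded rates. By the product rule it satisfies Eq.~(\ref{weak}) with its own coefficients $G_J$ and $\Gamma_J$. Since $0\le G_J\le\Gamma_J\le\Theta$ and $\|\rho_J\|\le1$, that expression is bounded by a locally integrable function independent of $J$.

The Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which $\langle\psi_1|\rho_J\psi_2\rangle$ converges locally uniformly for all pairs from the countable family. By density, $\rho_J(t)$ converges weakly at each $t$ to a state $\rho(t)$, and $\rho$ is weakly continuous. Dominated convergence in the sums over $m$ gives $G_{J,n}\to G_n$ and $\Gamma_{J,n}\to\Gamma_n$. Hence $G_J\psi\to G\psi$ and $\Gamma_J\psi\to\Gamma\psi$ in norm whenever $\|\Theta\psi\|<\infty$. We can now pass to the limit in the integral of Eq.~(\ref{weak}) for any two test curves. \QED

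For bounded rates every constant $\xi$ gives a test curve, so the proposition contains the existence statement of Ref.~\cite{HH}. For rates of arbitrary growth we can take $\psi(t)=e_n$, provided that $U^\dagger(t)e_n=e_n+i\int_0^tU^\dagger He_n\,d\tau$ with a locally integrable integrand. Then Eq.~(\ref{weak}) gives Eq.~(\ref{entries}).

We now turn to finitely many particles, for which Eq.~(\ref{R}) will be the only condition on the rates. Let $D=\mathrm{diag}(d_n)$ with $d_n=(1+\gamma_n)^{1/2}$. We assume that $V(t)$ is symmetric on the finite linear combinations $\psi$ of the $e_n$, that each $V(t)e_n$ is continuous in $t$, and that on each bounded time interval there is a constant $v$ with
\begin{equation}\label{V}
\|V(t)\psi\|\le v\|D\psi\| .
\end{equation}
Every bounded, strongly continuous perturbation qualifies, whatever the rates. An unbounded example is given in section IV. We extend $V$ to the domain of $D$ by writing $V=BD$ with $\|B\|\le v$. A {\it finite solution} is a family of states with locally bounded trace whose matrix elements are locally absolutely continuous and satisfy Eq.~(\ref{entries}) almost everywhere.

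\stmt{Theorem 3.3} {\it Assume Eqs.~(\ref{R}) and (\ref{V}), and let $\rho_0$ be a state of finite trace.

(a) The truncated solutions with $\rho^J(0)=P_J\rho_0P_J$ converge in trace norm, uniformly on bounded time intervals. The limit $\rho(t)$ does not depend on the sequence of sets. It is a finite solution on $[0,\infty)$, so that $0\le\rho(t)\le I$. It is continuous in trace norm and its trace does not increase. We call it the minimal solution.

(b) For each $T$ there is a constant $c_T$, which also depends on $\rho_0$ and on the equation, such that every finite solution $\sigma$ satisfies
\begin{equation}\label{stab}
\sup_{t\le T}\|\rho(t)-\sigma(t)\|_1\le c_T\Big(\|\rho_0-\sigma(0)\|_1+\sup_{t\le T}\big(\tr\sigma(t)-\tr\rho(t)\big)_+\Big).
\end{equation}
In particular, $\sigma(0)=\rho_0$ and $\tr\sigma\le\tr\rho$ on $[0,T]$ imply $\sigma=\rho$ on $[0,T]$. If $\sigma$ is itself a minimal solution, the last term of Eq.~(\ref{stab}) can be omitted.}

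\medskip
A restriction on the trace is needed already for the linear Pauli equation, where probability may enter from infinity. \cite{Reuter}

The proof uses three lemmas. The first treats Eq.~(\ref{pop}) with a prescribed source. It applies the familiar link between order preservation and $L^1$ contraction, \cite{CT} and is proven in Appendix A. For $f_0\in\ell^1$ and $s\in L^1([0,T];\ell^1)$, let $\Phi^J(f_0,s)$ be the sequence that vanishes outside $J$ and solves Eq.~(\ref{pop}) for $n\in J$ with initial values $f_{0,n}$.

\stmt{Lemma 3.4} {\it (a) Let $f^J=\Phi^J(f_0,s)$. Let $g:[0,T]\to\ell^1$ be bounded and measurable, with $\dot g_n=Q_n(g)+r_n$ for $n\in J$. Then
\begin{equation}\label{kato}
\sum_{n\in J}(f^J_n-g_n)_+(t)\le\sum_{n\in J}(f^J_n-g_n)_+(0)+\int_0^t\sum_{n\in J:\,f^J_n>g_n}(s_n-r_n)\,d\tau .
\end{equation}
(b) $\Phi^J(f_0,s)$ converges in $C([0,T];\ell^1)$ to a limit $\Phi(f_0,s)$, which is independent of the sequence of sets and solves Eq.~(\ref{pop}) for all $n$. For $\Phi$, and likewise for each $\Phi^J$,}
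\begin{equation}\label{contr}
\|\Phi(f_0,s)(t)-\Phi(g_0,r)(t)\|_1\le\|f_0-g_0\|_1+\int_0^t\|s-r\|_1\,d\tau .
\end{equation}

We write $S(t)f_0=\Phi(f_0,0)(t)$ for the minimal semiclassical flow. If $g$ solves Eq.~(\ref{pop}) for all $n$ with source $r$, and $f=\Phi(f_0,s)$, then the limit of Eq.~(\ref{kato}) gives
\begin{equation}\label{oneside}
\|(f-g)_+(t)\|_1\le\|f_0-g(0)\|_1+\int_0^t\|s-r\|_1\,d\tau .
\end{equation}

In the next two lemmas time runs over $[0,h]$ with $h\le1$, and unmarked suprema and integrals refer to this interval. For a diagonal kernel define
\[
\|K\|_*=\sup_n\ \sup_{\tau\le t}\ e^{\gamma_n(t-\tau)/4}|K_n(t,\tau)| .
\]
By Eq.~(\ref{Gam}), $\|K^f\|_*\le1$ for every $f$.

\stmt{Lemma 3.5} {\it Let $F$ be a finite set and $\kappa=\sum_{m\in F}(a_m+\beta_m)$. Let $f,g:[0,h]\to\ell^1$ be bounded and measurable, with $f_m,g_m\le\frac12$ for all $m\notin F$. Let $s,r\in L^1([0,h];\ell^1)$ with $\int\|s\|_1\le1$, and put
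\begin{equation}\label{Delta}
\Delta=\sup\|f-g\|_1+\int\|s-r\|_1 .
\end{equation}
For every $n$ such that $\dot f_n=Q_n(f)+s_n$ and $\dot g_n=Q_n(g)+r_n$, we have}
\begin{equation}
|K_n^f(t,\tau)-K_n^g(t,\tau)|\le(11+\kappa)\,\Delta\,e^{-\gamma_n(t-\tau)/4}.
\end{equation}

\pf Let $X_f=\int_\tau^t\Gamma_n(f)$, $X_g=\int_\tau^t\Gamma_n(g)$ and $X=\min(X_f,X_g)$. We claim that
\begin{equation}\label{XY}
|X_f-X_g|\le(10+2\kappa+8X)\Delta .
\end{equation}
For $n\in F$ this follows from Eq.~(\ref{Gam}).

For $n\notin F$ the gain coefficient need not have a uniform Lipschitz bound, so we eliminate it by means of the equation. Indeed, Eq.~(\ref{pop}) says $(1-\hat f_n)\Gamma_n(f)=\dot f_n+L_n(f)-s_n$. Therefore
\begin{equation}\label{elim}
X_f=\Psi(f_n(t))-\Psi(f_n(\tau))+\int_\tau^t\frac{L_n(f)-s_n}{1-\hat f_n}\,du,\qquad \Psi(x)=\int_0^x\frac{dy}{1-\hat y},
\end{equation}
and similarly for $X_g$. On $(-\infty,\frac12]$ the function $1/(1-\hat x)$ is at most $2$ and has Lipschitz constant $4$. So the terms with $\Psi$ contribute at most $4\Delta$ to $|X_f-X_g|$. The terms with $s_n$ and $r_n$ contribute at most $2\Delta+4\Delta$.

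It remains to compare the loss terms. Put $l=\min(L_n(f),L_n(g))$. The orbitals outside $F$ are at most half filled, so $\sum_{m\notin F}\omega_{mn}\le2l$. Also $\sum_{m\in F}\omega_{mn}\le\sum_{m\in F}\beta_m\le\kappa$. Hence $|L_n(f)-L_n(g)|\le(\kappa+2l)\Delta$, and
\[
\Big|\frac{L_n(f)}{1-\hat f_n}-\frac{L_n(g)}{1-\hat g_n}\Big|\le2(\kappa+2l)\Delta+4l\Delta .
\]
Since $\int_\tau^tl\le X$, Eq.~(\ref{XY}) follows. Finally,
\[
|e^{-X_f/2}-e^{-X_g/2}|\le\tfrac12|X_f-X_g|e^{-X/2}\le(11+\kappa)\Delta e^{-X/4},
\]
because $Xe^{-X/4}\le\frac32$. The bound $X\ge\gamma_n(t-\tau)$ completes the proof. \QED

The third lemma concerns the linear equation (\ref{coh}) and is proven in Appendix B. It uses the norm
\[
\tn{C}=\sup\|C\|_1+h^{-1/2}\int\|DC\|_1 .
\]

\stmt{Lemma 3.6} {\it There is an absolute constant $c\ge1$ such that the following holds when $cvh^{1/2}\le1$. Let $Z$ be Hermitian, let $f:[0,h]\to\ell^1$ be measurable, and let $K$ be a diagonal kernel with continuous entries. Assume $\|Z\|_1\le N$, $\sup\|f\|_1\le N$ and $\|K\|_*\le1$.

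(a) Eq.~(\ref{coh}) has exactly one Hermitian solution with $\sup\|C\|_1<\infty$, and $\tn{C}\le cN$. The sequence $s[C]_n=2\,\mathrm{Im}(VC)_{nn}$ satisfies
\begin{equation}\label{source}
\int\|s[C]\|_1\le2cNvh^{1/2},\qquad\sum_ns[C]_n=0\ \text{ almost everywhere.}
\end{equation}
(b) If $\tilde C$ is the solution for data $\tilde Z,\tilde f,\tilde K,\tilde V$ obeying the same assumptions, then
\begin{align}
\tn{C-\tilde C}&\le c\big(\|Z-\tilde Z\|_1+\sup\|f-\tilde f\|_1+N\|K-\tilde K\|_*+\eta\big),\label{Cdiff}\\
\int\|s[C]-s[\tilde C]\|_1&\le2vh^{1/2}\tn{C-\tilde C}+2\eta .\label{sdiff}
\end{align}
Here $s[\tilde C]$ is formed with $\tilde V$, and $\eta=\int\|(V-\tilde V)C\|_1+\sup\sum_n|f_n|\,\|(V-\tilde V)e_n\|/d_n$.}

\medskip
Part (a) applies to the coherences of any finite solution. Hence the source of such a solution is locally integrable in $\ell^1$ and has sum zero.

\stmt{proof of theorem 3.3} Let $N=\tr\rho_0+1$ and let $f_0$ be the diagonal of $\rho_0$. The set $\{S(u)f_0:0\le u\le1\}$ is compact in $\ell^1$. So there is a finite set $F$ with
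\begin{equation}\label{F}
(S(u)f_0)_m\le\tfrac18\qquad(m\notin F,\ 0\le u\le1).
\end{equation}
Put $c_1=c[1+N(11+\kappa)]$ and choose $h\le1$ such that $32c_1vh^{1/2}\le1$. Then lemma 3.6 applies, and every source it produces lies in the ball
\[
{\cal B}=\Big\{s:\int\|s\|_1\le\tfrac1{16}\Big\}.
\]
Suppose that $(f,s)$ and $(g,r)$ satisfy the hypotheses of lemma 3.5, and let $C,\tilde C$ be the solutions of Eq.~(\ref{coh}) for $(Z,f,K^f,V)$ and $(\tilde Z,g,K^g,\tilde V)$. The two lemmas combine to give
\begin{equation}\label{comb}
\tn{C-\tilde C}\le c_1(\|Z-\tilde Z\|_1+\Delta+\eta),\qquad
\int\|s[C]-s[\tilde C]\|_1\le\tfrac18(\|Z-\tilde Z\|_1+\Delta)+3\eta .
\end{equation}

{\it Step 1: a local fixed point.} For $s\in{\cal B}$ let $f=\Phi(f_0,s)$. By Eqs.~(\ref{contr}) and (\ref{F}), $\|f\|_1\le N$ and $f_m\le\frac3{16}$ outside $F$. Let $C$ solve Eq.~(\ref{coh}) with $Z=\rho_0$ and $K=K^f$. The map $s\mapsto s[C]$ takes ${\cal B}$ into itself. For two sources $s,r\in{\cal B}$, Eq.~(\ref{contr}) gives $\Delta\le2\int\|s-r\|_1$. By Eq.~(\ref{comb}) the map is a contraction with constant $\frac14$. Let $s$ be its fixed point. Then $\rho=f+C$ satisfies Eqs.~(\ref{pop}) and (\ref{coh}) on $[0,h]$.

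{\it Step 2: convergence of the truncations.} Let $\rho^J$ be truncated solutions whose initial states have trace at most $\tr\rho_0$ and tend to $\rho_0$ in trace norm. Write $\rho^J=f^J+C^J$, with source $s^J$. Then $f^J=\Phi^J(f^J(0),s^J)$. The matrix $C^J$ solves Eq.~(\ref{coh}) with $\tilde V=P_JVP_J$, which also obeys Eq.~(\ref{V}). The entries of its kernel with $n\notin J$ play no role, and we take them equal to $K^f_n$.

By lemma 3.6, $s^J\in{\cal B}$. By lemma 3.4,
\[
\sup\|f-f^J\|_1\le\int\|s-s^J\|_1+o(1)\le\tfrac18+o(1).
\]
Thus $f^J_m\le\frac12$ outside $F$ for large $J$. Lemma 3.5 then applies to each $n\in J$, and Eq.~(\ref{comb}) holds.

Moreover $\eta\to0$. For its first term, $(V-\tilde V)C=(B-P_JBP_J)DC$ tends to zero in trace norm at almost every time, and is dominated by $2v\|DC\|_1$. For its second term, $f$ has compact range in $\ell^1$, the quotients $\|(V-\tilde V)e_n\|/d_n$ are at most $2v$, and each of them tends to zero uniformly in time. Therefore
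\[
\Delta\le2\int\|s-s^J\|_1+o(1)\le\tfrac14\Delta+o(1).
\]
So $\Delta\to0$ and $\tn{C-C^J}\to0$. It follows that $\rho^J\to\rho$ uniformly in trace norm and $s^J\to s$ in $L^1([0,h];\ell^1)$. In particular $\rho(t)$ is a state. Hence $\hat f=f$, and $\rho$ is a finite solution on $[0,h]$.

{\it Step 3: all times.} Let $T^*$ be the supremum of the times $T$ for which, along every sequence of sets, $\rho^J$ and $s^J$ converge in this sense on $[0,T]$ to one finite solution $\rho$ and its source $s$. Passing to the limit in the truncated population equation shows that $f$ is given by $\Phi(f(t_1),s)$ from any initial time $t_1<T^*$.

Suppose $T^*<\infty$. The time step in lemma 3.6 depends only on $v$, so $s$ is integrable on $[0,T^*)$. Thus $f=\Phi(f_0,s)$ extends continuously to $[0,T^*]$. By lemma 3.4, $S(u)g$ is jointly continuous in $u$ and $g$. Hence $\{S(u)f(t_1):u\le1,\ t_1<T^*\}$ is relatively compact, and a single set $F$ satisfies Eq.~(\ref{F}) for all the data $f(t_1)$. Steps 1 and 2 can then be restarted at any $t_1<T^*$ with the same $h$, which contradicts the definition of $T^*$. Continuity and the monotonicity of the trace are inherited from $\rho^J$. This proves (a).

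{\it Step 4: stability.} As in step 3, choose $F$ and $h$ valid for all starting times $t_1\le T$. Write $\sigma=g+\tilde C$, with source $r$. On a subinterval of $[0,T]$ that starts at $t_1$ and has length at most $h$, put
\[
\epsilon(t_1)=\|\rho(t_1)-\sigma(t_1)\|_1+\sup_{t\le T}(\tr\sigma(t)-\tr\rho(t))_+ ,
\]
and suppose that $\epsilon=\epsilon(t_1)\le\frac1{32}$. Then $\tr\sigma\le N$, so $r\in{\cal B}$. By Eq.~(\ref{oneside}),
\begin{equation}\label{fg}
\|f-g\|_1=2\|(f-g)_+\|_1+\tr\sigma-\tr\rho\le2\epsilon+2\int\|s-r\|_1\le\tfrac5{16}.
\end{equation}
Thus $g_m\le\frac12$ outside $F$, and Eq.~(\ref{comb}) applies with $\eta=0$. It gives
\[
\Delta\le2\epsilon+3\int\|s-r\|_1\le2\epsilon+\tfrac38(\epsilon+\Delta).
\]
Hence $\Delta\le4\epsilon$, and $\|\rho-\sigma\|_1\le(4+5c_1)\epsilon$ on the subinterval.

Finitely many such steps cover $[0,T]$. This proves Eq.~(\ref{stab}) when $\epsilon(0)$ is below a positive threshold. Above the threshold it follows from $\|\rho-\sigma\|_1\le2\tr\rho_0+\epsilon(0)$ after enlarging $c_T$. If $\sigma$ is minimal, its trace does not increase and Eq.~(\ref{contr}) replaces Eq.~(\ref{fg}). The same argument then works without the trace term in $\epsilon$. \QED

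\section{Discussion}

With unbounded rates, particles may escape to infinitely high orbitals in a finite time. We call the rates {\it conservative} if $\|S(t)f_0\|_1=\|f_0\|_1$ for all $t$ and all $f_0\in\ell^1$ with $0\le f_0\le1$. This is a property of the semiclassical equation alone, yet it decides the quantum problem as well.

\stmt{Proposition 4.1} {\it Assume Eq.~(\ref{R}). The minimal solution has constant trace for every initial state of finite trace and every $V$ obeying Eq.~(\ref{V}) if and only if the rates are conservative. In that case it is the only finite solution with its initial value that satisfies $\tr\sigma(t)\le\tr\sigma(0)$ for all $t$.}

\pf Necessity follows by taking $V=0$, and the last assertion follows from theorem 3.3. For sufficiency, fix $T$, a finite set $A$, and $0<\epsilon\le1/|A|$. For $n\in A$ we have $|s_n|\le2vd_n$ and $|Q_n(g)|\le a_n+\beta_n\|g\|_1$. We can therefore divide $[0,T]$ into intervals $[t_1,t_2]$ on which each $f_n$, $n\in A$, varies by less than $\epsilon/2$. We take them so short that the same is true for every truncated semiclassical solution of norm at most $\tr\rho_0+1$.

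On such an interval let $A'=\{n\in A:f_n(t_1)\le1-\epsilon\}$. For $J\supset A$, let $g^J$ be the truncated semiclassical solution started at $t_1$ from $f(t_1)+\epsilon1_{A'}$. Then $g^J_n>f_n$ throughout the interval for $n\in A'$. Apply Eq.~(\ref{kato}) to $g^J$ and $f$, and use $\sum_ns_n=0$. This gives
\[
\sum_{n\in J}(g^J_n-f_n)(t_2)\le\epsilon|A'|-\int_{t_1}^{t_2}\sum_{n\in J:\,g^J_n>f_n}s_n\,dt\le\epsilon|A'|+\int_{t_1}^{t_2}\sum_{n\notin A'}|s_n|\,dt .
\]
Since the rates are conservative, the left side tends to $\tr\rho(t_1)+\epsilon|A'|-\tr\rho(t_2)$.

From $\rho^2\le\rho$ we get $\|Ce_n\|^2\le f_n(1-f_n)$. Hence $|s_n|\le2vd_n(2\epsilon)^{1/2}$ on the interval for $n\in A\setminus A'$. Summing over the intervals,
\[
0\le\tr\rho_0-\tr\rho(T)\le\int_0^T\sum_{n\notin A}|s_n|\,dt+2vT(2\epsilon)^{1/2}\sum_{n\in A}d_n .
\]
Let $\epsilon\to0$, and then let $A$ increase to $\mathbb N$. \QED

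The rates are conservative if $\sup_na_n<\infty$, by Eq.~(\ref{outflux}) and dominated convergence. The following criteria for unbounded rates are proven in Appendix C.

\stmt{Proposition 4.2} {\it (a) Assume Eq.~(\ref{R}). The rates are conservative if there are numbers $\varphi_n\ge1$ with $\varphi_n\to\infty$ and constants $M\ge0$, $0<\theta<1$, such that for all $n$
\begin{equation}\label{lyap}
\sum_m\omega_{mn}(\varphi_m-\varphi_n)_+\le M\varphi_n+\theta\sum_m\omega_{mn}(\varphi_n-\varphi_m)_+ .
\end{equation}
(b) Let all rates vanish except $\lambda_n=\omega_{n+1,n}>0$ and $\mu_{n+1}=\omega_{n,n+1}\ge0$. Define $\tau_1=1/\lambda_1$ and $\tau_n=(1+\mu_n\tau_{n-1})/\lambda_n$. The rates are conservative if and only if $\sum_n\tau_n=\infty$.}

\medskip
Part (a) adapts the Lyapunov criteria of the linear theory. \cite{CF} The series in (b) is Reuter's series for a linear birth and death process. \cite{Reuter} Thus on a ladder neither Pauli blocking nor a perturbation obeying Eq.~(\ref{V}) makes particles escape when the linear process does not explode. For $\lambda_n=\lambda n^\alpha$ and $\mu_{n+1}=\mu n^\alpha$ we have $\lambda_n\tau_n=\sum_{j=0}^{n-1}(\mu/\lambda)^j$. These rates are conservative for every $\alpha$ if $\mu>\lambda$, exactly for $\alpha\le2$ if $\mu=\lambda$, and exactly for $\alpha\le1$ if $\mu<\lambda$.

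As an example, consider fermions in a harmonic well coupled to a bath with mean occupation $\bar n>0$. In units of the damping rate, $\lambda_n=\bar nn$ and $\mu_{n+1}=(\bar n+1)n$, so that $\gamma_n=\bar n(2n-1)$. The unbounded dipole coupling
\[
V(t)={\cal E}(t)\sum_nn^{1/2}\big(|n+1\rangle\langle n|+|n\rangle\langle n+1|\big)
\]
obeys Eq.~(\ref{V}) for every continuous real field ${\cal E}$. Each state of finite trace therefore has exactly one number-conserving evolution with $0\le\rho\le I$. The initial energy need not be finite.

For bounded rates, uniqueness also holds at infinite trace. \cite{HH} This part of the bounded theory does not extend.

\stmt{Proposition 4.3} {\it There exist a constant Hamiltonian with $\|H\|=1$, rates, and a diagonal initial state of infinite trace with the following properties. The transitions take place within disjoint clusters of three orbitals, so the semiclassical equation is uniquely solvable and conservative. Eq.~(\ref{master}) nevertheless has two different weak solutions, and both satisfy Eq.~(\ref{entries}).}

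\medskip
The example, given in Appendix D, is an infinite cascade of switches. Each switch, when it is on, freezes the preceding one through the quantum Zeno effect. \cite{Zeno} Cascades of even and odd length then have different limits. So the finite trace in theorem 3.3 cannot be dropped.

Two questions are not settled here. One is uniqueness for unbounded rates when $V$ violates Eq.~(\ref{V}). The other is the extension to general unbounded scattering operators in the equation of Ref.~\cite{Rosati}, since lemma 3.5 uses the fact that $L$ and $G$ are diagonal.

\section{Conclusion}

The nonlinear quantum master equation for fermions needs no upper bound on its transition rates in order to have solutions obeying positivity and the exclusion principle. For finitely many particles and perturbations obeying Eq.~(\ref{V}), it has a stable minimal solution whenever its coefficients are defined. If the semiclassical equation conserves particles, so does this solution, and it is then the only number-conserving one. For infinitely many particles solutions still exist, but coherence can destroy uniqueness.

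\section*{Appendix A}

We prove lemma 3.4. Because of the hats, the finite system defining $\Phi^J$ is globally Lipschitz. Write $Q_n=\sum_mq_{nm}$ with
\[
q_{nm}(f)=\omega_{nm}\hat f_m(1-\hat f_n)-\omega_{mn}\hat f_n(1-\hat f_m).
\]
The sum converges absolutely by Eq.~(\ref{R}). The current $q_{nm}=-q_{mn}$ is nondecreasing in $f_m$ and nonincreasing in $f_n$. At a given time let $A=\{n\in J:f^J_n>g_n\}$. For $m\notin A$ we have $\hat f^J_m\le\hat g_m$. This includes $m\notin J$, where $f^J_m=0$. Hence
\[
\sum_{n\in A}[Q_n(f^J)-Q_n(g)]=\sum_{n\in A,\ m\notin A}[q_{nm}(f^J)-q_{nm}(g)]\le0 .
\]
Integrating the derivative of $\sum_{n\in J}(f^J_n-g_n)_+$ gives Eq.~(\ref{kato}). Using it in both directions gives Eq.~(\ref{contr}) for $\Phi^J$. Comparison with the zero solution then bounds $\|f^J\|_1$ independently of $J$.

If $J\subset J'$, Eq.~(\ref{kato}) with $g=f^{J'}$ shows that $f^J_n\le f^{J'}_n$ for $n\in J$. Since $Q_n\ge0$ when $f_n\le0$, we also have $f^J_n\ge-\alpha_n$, where $\alpha_n=|f_{0,n}|+\int_0^T|s_n|$ is summable. The sequences $(f^J+\alpha)1_J$ are thus nonnegative, increasing in $J$ and bounded in $\ell^1$. So $f^J(t)$ converges in $\ell^1$ at each time, and the limit does not depend on the sequence of sets.

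To obtain uniform convergence, suppose first that $f_0$ has finite support and $s\in C^1([0,T];\ell^1)$. Apply Eq.~(\ref{contr}) to $f^J$ and its time translates. This gives
\[
\|\dot f^J(t)\|_1\le\|Q(f_0)\|_1+\|s(0)\|_1+\int_0^T\|\dot s\|_1\,d\tau ,
\]
where $\|Q(f_0)\|_1\le2\sum_na_n\hat f_{0,n}<\infty$. The functions $f^J$ are equicontinuous, so they converge uniformly. Such data are dense, and Eq.~(\ref{contr}) extends the conclusion to all data. The limit inherits Eq.~(\ref{contr}). It solves Eq.~(\ref{pop}) because each $Q_n$ is Lipschitz on bounded subsets of $\ell^1$.

\section*{Appendix B}

We prove lemma 3.6. For diagonal kernels $K_1,K_2$ put
\[
{\cal I}(K_1,K_2;Z,Y)(t)=\Pi\Big(K_1(t,0)ZK_2^\dagger(t,0)-i\int_0^tK_1(t,\tau)Y(\tau)K_2^\dagger(t,\tau)\,d\tau\Big).
\]
We claim that there is an absolute constant $c_0$ such that, for Hermitian $C$ with $\tn{C}<\infty$,
\begin{equation}
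\tn{{\cal I}(K_1,K_2;Z,[V,C+f])}\le c_0\|K_1\|_*\|K_2\|_*\Big(\|Z\|_1+\int\|VC\|_1+h^{1/2}\sup\sum_ny_n\Big),\tag{B1}
\end{equation}
where $y_n=|f_n|\,\|Ve_n\|/d_n$.

The map $\Pi$ has norm at most $2$ on the trace class and commutes with multiplication by $D$. We may assume $\|K_1\|_*=\|K_2\|_*=1$. For $u=t-\tau\in(0,1]$, both kernels satisfy
\begin{equation}
\|K\|\le1,\qquad|K_n|\le2e^{-d_n^2u/4},\qquad\|DK\|\le2u^{-1/2},\tag{B2}
\end{equation}
because $de^{-d^2u/4}\le u^{-1/2}$. Since $\int_0^hu^{-1/2}du=2h^{1/2}$, these bounds and Fubini's theorem control the terms with $Z$ and with $[V,C]=VC-(VC)^\dagger$.

For the remaining term write $[V,f]=\sum_nY_n$ with $Y_n=f_n(|Ve_n\rangle\langle e_n|-|e_n\rangle\langle Ve_n|)$. By Eq.~(B2),
\[
\|K_1Y_nK_2^\dagger\|_1\le4y_nu^{-1/2},\qquad
\|DK_1Y_nK_2^\dagger\|_1\le y_n(4d_nu^{-1/2}+2d_n^2)e^{-d_n^2u/4}.
\]
The first bound controls the supremum in $\tn{\cdot}$. In the second, the coefficient of $y_n$ has integral $8\sqrt\pi+8$ over $u>0$ for every $n$. Integrating first in $t$ and then in $\tau$ controls the other part of the norm. This proves Eq.~(B1).

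By Eq.~(\ref{V}), the bracket in Eq.~(B1) is at most $\|Z\|_1+vh^{1/2}(\tn{C}+\sup\|f\|_1)$. Take $c$ so large that $cvh^{1/2}\le1$ implies $\max(c_0,16)vh^{1/2}\le\frac12$. The right side of Eq.~(\ref{coh}) is then a contraction on the Banach space of measurable Hermitian matrix functions with $\tn{C}<\infty$. After enlarging $c$, its fixed point satisfies $\tn{C}\le cN$.

For uniqueness in the larger class $\sup\|C\|_1<\infty$, use the matrix identity
\[
K[V,C]K^\dagger=(VK^\dagger)^\dagger CK^\dagger-KC(VK^\dagger),
\]
in which $\|VK^\dagger\|\le2vu^{-1/2}$. The difference $W$ of two solutions therefore satisfies $\sup\|W\|_1\le16vh^{1/2}\sup\|W\|_1$, and so vanishes.

The first part of Eq.~(\ref{source}) follows from $\|s[C]\|_1\le2\|VC\|_1\le2v\|DC\|_1$. When $DC$ is of trace class, $\tr(VC)$ is the limit of the real numbers $\tr(P_JVP_JC)$. This gives the second part.

For (b), put $Y=[V,C+f]$. Then
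\begin{align*}
C-\tilde C={}&{\cal I}(K-\tilde K,K;Z,Y)+{\cal I}(\tilde K,K-\tilde K;Z,Y)+{\cal I}(\tilde K,\tilde K;0,[V-\tilde V,C+f])\\
&+{\cal I}(\tilde K,\tilde K;Z-\tilde Z,[\tilde V,C-\tilde C+f-\tilde f]).
\end{align*}
Apply Eq.~(B1) to each term, and absorb the resulting $\frac12\tn{C-\tilde C}$ on the left. This gives Eq.~(\ref{Cdiff}) for a large enough $c$. Eq.~(\ref{sdiff}) follows from $VC-\tilde V\tilde C=(V-\tilde V)C+\tilde V(C-\tilde C)$.

\section*{Appendix C}

We prove proposition 4.2. Here $f=S(t)f_0$ and $f^J=\Phi^J(f_0,0)$, so that $0\le f^J\le f\le1$.

(a) By Eq.~(\ref{contr}) it suffices to treat $f_0$ of finite support. Fix $T$, and choose a finite set $F$ outside which $f_m\le1-\theta$ on $[0,T]$. Let $\kappa$ be as in lemma 3.5 and $Y=\sum_n\varphi_nf^J_n$. Then
\[
\dot Y+\sum_{n\in J,\ m\notin J}\omega_{mn}\varphi_mf^J_n=\sum_{n\in J}f^J_n\sum_m\omega_{mn}(1-f^J_m)(\varphi_m-\varphi_n)\le(M+\kappa)Y,
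\]
by Eq.~(\ref{lyap}) and $\sum_{m\in F}\omega_{mn}\le\kappa$. By Gronwall's lemma and Eq.~(\ref{outflux}), the loss of particles up to time $T$ is at most $Y(0)e^{(M+\kappa)T}/\inf_{m\notin J}\varphi_m$. This tends to zero.

(b) Take $J=\{1,\dots,k\}$ and $0\le p<k$. The current from $n$ to $n+1$ is $I_n(f_n,f_{n+1})$, where
\[
I_n(x,y)=\lambda_nx(1-y)-\mu_{n+1}y(1-x).
\]
We compare $f^J$ with a stationary profile $w$ that carries a constant current $j$. Set $w_{k+1}=0$ and solve $I_n(w_n,w_{n+1})=j$ downwards for $p<n\le k$:
\[
w_n=\frac{j+\mu_{n+1}w_{n+1}}{\lambda_n(1-w_{n+1})+\mu_{n+1}w_{n+1}} .
\]
These numbers vanish at $j=0$. They are nonnegative and continuous in $j\ge0$ as long as their sum is at most $\frac12$, and $w_k=j/\lambda_k$. So we can choose $j>0$ with $\sum_{p<n\le k}w_n=\frac12$.

To estimate $j$, define $u_{k+1}=0$ and $\lambda_nu_n-\mu_{n+1}u_{n+1}=1$ for $1\le n\le k$. Multiplying by $\tau_n$ and summing gives $\sum_{n\le k}u_n=\sum_{n\le k}\tau_n$. The ratios $o_n=w_n/(1-w_n)$ satisfy
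\[
\lambda_no_n-\mu_{n+1}o_{n+1}=\frac{j}{(1-w_n)(1-w_{n+1})}\in[j,4j].
\]
Hence $ju_n\le o_n\le4ju_n$. Since $w_n\le o_n\le2w_n$, we obtain
\begin{equation}
\frac1{8R_{p,k}}\le j\le\frac1{R_{p,k}},\qquad R_{p,k}=\sum_{p<n\le k}u_n .\tag{C1}
\end{equation}

For $p\le n\le k$ and a constant $\zeta$ define
\[
M_n(t)=\|f_0\|_1-\sum_{m\le n}f^J_m(t),\qquad \bar M_n(t)=\zeta+jt+\sum_{n<m\le k}w_m .
\]
For $p<n\le k$, the difference $\delta_n=M_n-\bar M_n$ satisfies
\[
\dot\delta_n=I_n(f^J_n,f^J_{n+1})-I_n(w_n,w_{n+1})=\chi_n(\delta_{n-1}-\delta_n)+\chi'_n(\delta_{n+1}-\delta_n).
\]
The coefficients $\chi_n(t)$ and $\chi'_n(t)$ are bounded and nonnegative, by the monotonicity of $I_n$, and the last term is absent for $n=k$. Therefore, if $\delta$ has one sign at $t=0$ and at $n=p$, it keeps this sign for all $n$.

Suppose that $R=\sum_n\tau_n<\infty$. Take $f_0=(1,0,0,\dots)$, $p=0$ and $\zeta=-\frac12$. Then $\delta_n(0)\ge0$, and $\delta_0=1-jt\ge0$ up to the time $1/j\le8R$. Thus $M_k(1/j)\ge\frac12$, and so $\|f^J(8R)\|_1\le\frac12$. Letting $k\to\infty$ shows that the rates are not conservative.

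Suppose that $\sum_n\tau_n=\infty$. The numbers $u_1,\dots,u_p$ are affine functions of $u_{p+1}\le R_{p,k}$, with nonnegative coefficients independent of $k$. So $R_{p,k}\to\infty$ as $k\to\infty$ for each fixed $p$. If particles were lost, continuity would give a time $T$ at which $l=\|f_0\|_1-\|f(T)\|_1$ lies in $(0,\frac14]$. Choose $p$ with $\sum_{m>p}f_m\le l/4$ on $[0,T]$, and take $\zeta=l/4$. Then $\delta_n(0)\le0$, and for large $k$ we have $M_p\le\frac12\le\bar M_p$ on $[0,T]$. By Eq.~(C1),
\[
l\le M_k(T)\le l/4+T/R_{p,k},
\]
which is false for large $k$. Hence the rates are conservative.

\section*{Appendix D}

We prove proposition 4.3. Take an infinite binary tree with its root at level $1$, and attach two orbitals $|\nu,\pm\rangle$ to each vertex $\nu$. Let $H_0=0$ and
\[
V=\sum_\nu\big(|\nu,+\rangle\langle\nu,-|+|\nu,-\rangle\langle\nu,+|\big),\qquad\rho(0)=\sum_\nu|\nu,+\rangle\langle\nu,+| .
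\]
The only transitions go from $|\nu',-\rangle$ to $|\nu,+\rangle$, where $\nu'$ is one of the two children of $\nu$. Their rate is $\Lambda_j$ when $\nu$ is at level $j$. These rates will be chosen below, and $\Lambda_0=0$.

Consider matrices with one $2\times2$ block for each vertex, depending only on its level $j$. Write $\rho_{--}=x_j$, $\rho_{++}=1-y_j$ and $\rho_{+-}=iz_j/2$ with real $z_j$. This form is preserved by Eq.~(\ref{entries}), which becomes
\begin{equation}
\begin{aligned}
\dot x_j&=z_j-\Lambda_{j-1}x_jy_{j-1},\qquad \dot y_j=z_j-2\Lambda_jx_{j+1}y_j,\\
\dot z_j&=p_j-(\Lambda_jx_{j+1}+\tfrac12\Lambda_{j-1}y_{j-1})z_j,\qquad p_j=2(1-x_j-y_j),
\end{aligned}\tag{D1}
\end{equation}
with zero initial values. The {\it system of depth $k$} consists of these equations for $j\le k$, with $x_{k+1}$ replaced by $0$. It is the master equation on the first $k$ levels of the tree, so $0\le x_j,y_j\le1$. Hence $|p_j|\le2$, then $|z_j|\le2t$, and then $x_j,y_j\le t^2$. On $[0,\frac12]$ it follows that
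\begin{equation}
1\le p_j\le2,\qquad0\le z_j\le1 .\tag{D2}
\end{equation}

We claim that in the system of depth $k+2$, for any $k\ge0$,
\begin{equation}
x_{k+1}(t)\le2\Lambda_{k+1}^{-1/4}\qquad(0\le t\le\tfrac12).\tag{D3}
\end{equation}
Abbreviate $\Lambda=\Lambda_{k+1}$, $x=x_{k+2}$, $y=y_{k+1}$, $z=z_{k+1}$ and $q=\frac12\Lambda_ky_k$. By Eq.~(D1), the quantities $u=2x-y$ and $w=2z_{k+2}-z$ satisfy
\[
\dot u=w,\qquad\dot w=\tfrac12\Lambda zu-\tfrac12\Lambda yw+(2p_{k+2}-p_{k+1}+qz).
\]
By Eq.~(D2), this linear system has nonnegative off-diagonal coefficients and a nonnegative source. Thus $u\ge0$. It follows that $\dot y=z-2\Lambda xy\le1-\Lambda y^2$, and so $y\le\Lambda^{-1/2}$.

Integrating the equation for $z$ gives $\int_0^{1/2}(\Lambda x+q)z\,dt\le1$. Moreover,
\[
z^2=\frac{d}{dt}(zy)-yp_{k+1}+y(\Lambda x+q)z+2\Lambda xyz\le\frac{d}{dt}(zy)+3y(\Lambda x+q)z .
\]
Therefore $\int_0^{1/2}z^2dt\le4\Lambda^{-1/2}$. Since $\dot x_{k+1}\le z$, the Cauchy--Schwarz inequality proves Eq.~(D3).

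Now choose the rates in order. By Eq.~(D3), we can fix $\Lambda_1$ so that $x_1\le\frac1{20}$ on $[0,\frac12]$ in the system of depth $2$. Suppose that $\Lambda_1,\dots,\Lambda_k$ are fixed. The first $k$ levels of the system of depth $k+2$ satisfy the equations of depth $k$, apart from extra terms of size at most $2\Lambda_kx_{k+1}\le4\Lambda_k\Lambda_{k+1}^{-1/4}$. The equations of depth $k$ do not involve $\Lambda_{k+1}$. By Gronwall's lemma, we can therefore take $\Lambda_{k+1}$ so large that each of these variables differs from its value at depth $k$ by at most $2^{-k}/20$ on $[0,\frac12]$.

Each variable now converges uniformly on $[0,\frac12]$ along the odd depths, and also along the even depths. At depth $1$ we have $x_1=\sin^2t$. So the two limits satisfy
\[
x_1^{\rm odd}(\tfrac12)\ge\sin^2\tfrac12-\tfrac1{30}>0.19,\qquad x_1^{\rm even}(\tfrac12)\le\tfrac1{20}+\tfrac1{60}<0.07 .
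\]
The system of depth $k$ is the restriction to the first $k$ levels of the approximation $\rho_J$ in the proof of proposition 3.2, with $J$ the set of orbitals on those levels. Applying that proof to the odd and to the even depths gives two weak solutions on $[0,\infty)$ with the same initial state. They differ at $t=\frac12$. Since $H$ is bounded, each $e_n$ is a test curve, and both solutions satisfy Eq.~(\ref{entries}).

\end{document}
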